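\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem*{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\adj}[4]{#1\colon #2\rightleftarrows #3\,:\!#4}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\coAlg}{\mathrm{coAlg}^{conil}}
\newcommand{\LH}{\mathrm{L^{H}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\uA}{\underline{A}}
\DeclareMathOperator{\gr}{gr}
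\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Koszul Duality in Exact Categories via Rees Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kelly's theorem that the bar-cobar adjunction of a Koszul morphism in a Koszul category induces an equivalence of $(\infty,1)$-categories, in both its plain and its filtered form. We treat filtered objects as modules over a polynomial ring. The comparison with the Koszul complex is then a change of rings, and the one exactness statement required follows by induction from the short five lemma. Several hypotheses of the original theorem are not needed.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Background and Motivation}
A twisting morphism $\alpha:\fC\rightarrow\fP$ from a cooperad to an operad determines a bar-cobar adjunction $\Omega_{\alpha}\dashv B_{\alpha}$ between conilpotent $\fC$-coalgebras and $\fP$-algebras. Koszul duality asserts that, for suitable $\alpha$, this is an equivalence of homotopy theories. For Lie algebras the result is due to Quillen \cite{Q} under a connectivity hypothesis, and to Hinich \cite{H} without one. Vallette \cite{V} proved it for operads in characteristic zero, and Le Grignou and Roca i Lucio \cite{LR} treated fields of positive characteristic. Related dualities are studied in \cite{Heuts}, \cite{HM} and \cite{PRY}. With a view to derived analytic geometry, Kelly \cite{K} extended the theorem to certain model categories of complexes in exact categories, which he calls Koszul categories. We know of no other proof in that generality.

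The heart of the matter is the counit $\Omega_{\alpha}B_{\alpha}A\rightarrow A$. Following \cite{LV}, \cite{V} and \cite{K}, one filters its source and recognises the Koszul complex in the associated graded. Over a field all filtrations split. In an exact category they need not, and neither tensor products nor coinvariants are exact. One must therefore show that the proposed filtration consists of pure monomorphisms and has the expected quotients. For this purpose \cite[Section 3.8]{K} develops a calculus of pure and coinvariant-pure sequences. It involves iterated pushout-products, sums of subobjects, induced representations and auxiliary exact structures, and it rests on the theory of filtered objects in \cite[Chapter 5]{Kmem}. The twisted differentials are then followed through the filtration in \cite[Theorem 4.12]{K}. We keep the overall strategy, but replace the calculus by a single induction and the study of the differentials by a change of rings.

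\subsection*{Outline of Results}
The main theorem of \cite{K}, stated in full there as Theorem 4.42, is the following.

\begin{thmintro}[Kelly]
Let $\alpha:\fC\rightarrow\fP$ be a Koszul morphism in a Koszul category, and let $(\cI,\cJ)$ be a Koszul $\alpha$-ideal. Then $\adj{\Omega_{\alpha}}{\cI}{\cJ}{B_{\alpha}}$ is a relative equivalence, and it induces an adjoint equivalence of $(\infty,1)$-categories
$$\adj{\Omega_{\alpha}}{\LH(\cI)}{\mathbf{Alg}_{\fP}}{\mathbf{B}_{\alpha}}.$$
The same holds for the filtered bar-cobar adjunction on a filtered Koszul $\alpha$-ideal.
\end{thmintro}

Here $\cI$ and $\cJ$ are full subcategories of coalgebras and of algebras, and a morphism in $\cI$ is a weak equivalence when $\Omega_{\alpha}$ sends it to one. We prove this as Theorem \ref{thm:main}, under fewer hypotheses. We do not assume that $\fP\circ_{\alpha}\fC\circ_{\alpha}\fP\rightarrow\fP$ is a filtered weak equivalence, or that the differentials vanish in filtration zero. Nor do we use the homotopy invariance and transversality axioms for an $\alpha$-ideal.

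The idea is to form $\Omega_{\alpha}B_{\alpha}A$ over a polynomial ring $R[t]$, where $R$ is the monoidal unit. Setting $t=1$ gives back $\Omega_{\alpha}B_{\alpha}A$, and setting $t=0$ gives the Koszul complex. Both identifications are formal, because extension of scalars preserves tensor products and colimits. What remains is to see that $t$ acts by pure monomorphisms. This is Proposition \ref{prop:key}, which handles tensor powers and coinvariants together.

The language is not new. Hinich \cite[Section 4]{H} uses the Rees construction for Koszul duality over a field. For filtered objects as sequences see Gwilliam and Pavlov \cite{GP}, and Kelly observes in \cite[Remark 4.28]{K} that the bar-cobar adjunction makes sense for sequences. Degenerating an algebra to a trivial one is a device of Gaitsgory and Rozenblyum, recalled in \cite[Appendix A]{Ho}. The formal deduction of the theorem from the counit is standard, and is a streamlined form of the one in \cite[Section 2.4]{K}. Our contribution is the direct proof of Proposition \ref{prop:key}, and the observation that in this language no further exactness statement is needed.

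\subsection*{Structure of the Paper}
Section \ref{sec:rees} recalls the axioms of a Koszul category that we use, and proves two facts about pure Rees modules. Section \ref{sec:duality} applies them to the counit and deduces the theorem.

\subsection*{Notation and Conventions}
\begin{itemize}
\item Tensor products preserve colimits in each variable. For a finite group $G$, we write $X\otimes_{G}Y$ for the coinvariants of $X\otimes Y$.
\item The symbol $\circ$ is reserved for the composite product, so that $\fM\circ Y=\bigoplus_{k}\fM(k)\otimes_{\Sigma_{k}}Y^{\otimes k}$. Its unit is $I$. Operads and cooperads are reduced. Cooperads and coalgebras are conilpotent, that is, they are comonoids and comodules for $\circ$.
\item An adjunction between categories with weak equivalences is a \textbf{relative equivalence} if both functors preserve weak equivalences, and all components of the unit and counit are weak equivalences.
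\item We write $\LH$ for the $(\infty,1)$-categorical localisation, and $\mathbf{Alg}_{\fP}=\LH(\Alg_{\fP})$.
\end{itemize}
The existence of the bar-cobar adjunction (\cite[Chapter 11]{LV}, \cite[Section 1.4]{K}) is presupposed by the statement of the theorem. Beyond this and the small object argument, the proof quotes two standard facts.
\begin{enumerate}
\item[(F1)] In a morphism of short exact sequences in an exact category, if the two outer morphisms are admissible monomorphisms then so is the middle one \cite[Corollary 3.2]{B}.
\item[(F2)] Functors preserving weak equivalences, and natural transformations between them, descend to localisations compatibly with composition. A natural transformation whose components are weak equivalences descends to a natural equivalence. This follows from the universal property of $\LH$ \cite[Sections 1.1--1.2]{Hloc}; see also \cite[Section 3]{DK}.
\end{enumerate}

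\section{Koszul Categories and Rees Modules}\label{sec:rees}

\subsection{Koszul Categories}
Fix a Koszul category $\cM$ in the sense of \cite[Section 3.4]{K}. It is a combinatorial model category, whose objects are the modules over a commutative monoid $R$ in $Ch(\cE)$, for a complete and cocomplete symmetric monoidal exact category $\cE$. Colimits and exact sequences in $\cM$ are determined in each homological degree, and $\otimes$ means $\otimes_{R}$.

A morphism $f$ of $\cM$, or of $\cE$, is a \textbf{pure monomorphism} if $f\otimes N$ is an admissible monomorphism for every object $N$ of that category. A \textbf{pure exact sequence} is a pure monomorphism followed by its cokernel. Of the remaining axioms for a Koszul category we need only three.
\begin{enumerate}
\item[(K1)] A countable composite of pure monomorphisms in $\cE$ is a pure monomorphism.
\item[(K2)] In a morphism of short exact sequences in $\cM$, if the two outer morphisms are weak equivalences then so is the middle one.
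\item[(K3)] A termwise weak equivalence between two sequences $X_{0}\rightarrow X_{1}\rightarrow\cdots$ and $Y_{0}\rightarrow Y_{1}\rightarrow\cdots$ of pure monomorphisms in $\cM$ induces a weak equivalence on colimits.
\end{enumerate}

\begin{lem}\label{lem:pure}
\begin{enumerate}
\item Pure monomorphisms in $\cM$ are stable under pushouts, tensoring with an object, countable composites, and countable direct sums.
\item In a morphism of pure exact sequences in $\cM$, if the two outer morphisms are pure monomorphisms then so is the middle one.
\item Whether a morphism of $\cM$ is a pure monomorphism depends only on the underlying morphism of graded $R$-modules.
\end{enumerate}
\end{lem}

\begin{proof}
Since $N$ may be tensored with any object of $\cE$, a morphism $f$ is a pure monomorphism if and only if, for all $N\in\cM$, every homological component of $f\otimes N$ is a pure monomorphism in $\cE$. This gives (3) and stability under tensoring. As $-\otimes N$ preserves colimits, stability under pushouts follows from the axioms of an exact category, and stability under countable composites from (K1). A countable direct sum of morphisms is a countable composite of pushouts of its summands. For (2), tensor with $N$ and apply (F1) in each degree.
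\end{proof}

\subsection{Rees Modules}

\begin{defn}
A \textbf{Rees module} is a sequence $X=(X_{0}\xrightarrow{t}X_{1}\xrightarrow{t}\cdots)$ in $\cM$. Equivalently, it is a non-negatively weight graded module over $R[t]$, where $t$ has weight $1$ and homological degree $0$. We put $X_{n}=0$ for $n<0$. The Rees module $X$ is \textbf{pure} if every $t:X_{n-1}\rightarrow X_{n}$ is a pure monomorphism.
\end{defn}

We tensor Rees modules over $R[t]$. Thus $(X\otimes Y)_{n}$ is the cokernel of
$$t\otimes 1-1\otimes t:\bigoplus_{i+j=n-1}X_{i}\otimes Y_{j}\longrightarrow\bigoplus_{i+j=n}X_{i}\otimes Y_{j}.$$
For $V\in\cM$, let $V\langle i\rangle$ be the free $R[t]$-module on $V$ placed in weight $i$. It is $0$ in weights below $i$, and constant with value $V$ from weight $i$ onwards. We have
\begin{equation}\label{eq:free}
(V\langle i\rangle\otimes Y)_{n}=V\otimes Y_{n-i}.
\end{equation}
The two functors
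$$X_{top}=X/(t-1)X=\colim_{n}X_{n},\qquad\gr X=X/tX=\bigoplus_{n}\gr_{n}X$$
are extensions of scalars along the two morphisms $R[t]\rightarrow R$ given by $t\mapsto1$ and $t\mapsto0$. Hence \emph{both preserve colimits and are strong symmetric monoidal}, with no hypothesis of purity.

If $X$ is pure, then each $X_{n}\rightarrow X_{top}$ is a pure monomorphism by Lemma \ref{lem:pure}. So pure Rees modules are the same as objects with an exhaustive filtration by pure monomorphisms. Moreover, an identity between morphisms into a pure Rees module may be checked after applying $(-)_{top}$.

\begin{lem}\label{lem:nakayama}
Let $f$ be a morphism of pure Rees modules. If $\gr f$ is a weak equivalence, then so is $f_{top}$.
\end{lem}

\begin{proof}
Each $\gr_{n}f$ is a retract of $\gr f$, and so is a weak equivalence. By (K2) and induction, each $f_{n}$ is a weak equivalence. Now apply (K3).
\end{proof}

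\subsection{Tensor Products of Pure Rees Modules}

\begin{defn}\label{defn:Gpure}
Let $G$ be a finite group. A Rees module $X$ with a right $G$-action is \textbf{$G$-pure} if the following hold for all $i\ge0$.
\begin{enumerate}
\item[(a)] For every left $G$-object $N$ of $\cM$, the morphism $X_{i-1}\otimes_{G}N\rightarrow X_{i}\otimes_{G}N$ is a pure monomorphism.
\item[(b)] The functor $\gr_{i}X\otimes_{G}-$ sends equivariant pure monomorphisms to pure monomorphisms.
\end{enumerate}
\end{defn}

A $G$-pure Rees module is pure, as one sees by taking $N=R[G]$. For trivial $G$ the two notions agree.

\begin{prop}\label{prop:key}
Let $X$ be a $G$-pure Rees module, and let $Y$ be a pure Rees module with a left $G$-action. Then $X\otimes_{G}Y$ is pure.
\end{prop}

\begin{proof}
For $i\ge-1$, let $X^{i}$ be the Rees module with $X^{i}_{n}=X_{\min(i,n)}$. The morphism $X^{i}\rightarrow X$ is an isomorphism in weights $\le i$, hence so is $X^{i}\otimes_{G}Y\rightarrow X\otimes_{G}Y$. It therefore suffices to show that each $X^{i}\otimes_{G}Y$ is pure. We do so by induction, starting from $X^{-1}=0$.

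For $i\ge0$ the square
\begin{displaymath}
\xymatrix{
X_{i-1}\langle i\rangle\ar[r]\ar[d] & X^{i-1}\ar[d]\\
X_{i}\langle i\rangle\ar[r] & X^{i}
}
\end{displaymath}
is a pushout: its vertical morphisms are identities in weights $<i$, and its horizontal morphisms are identities in weights $\ge i$. Apply $-\otimes_{G}Y$. By \eqref{eq:free}, in weight $n$ the left-hand morphism becomes $X_{i-1}\otimes_{G}Y_{n-i}\rightarrow X_{i}\otimes_{G}Y_{n-i}$, which is a pure monomorphism by (a). Its pushout is a pure monomorphism with the same cokernel. We obtain pure exact sequences
$$0\rightarrow(X^{i-1}\otimes_{G}Y)_{n}\rightarrow(X^{i}\otimes_{G}Y)_{n}\rightarrow\gr_{i}X\otimes_{G}Y_{n-i}\rightarrow0,$$
and $t$ maps the sequence for $n-1$ to the sequence for $n$. On the left $t$ is a pure monomorphism by induction, and on the right it is one by (b). By Lemma \ref{lem:pure} (2), it is one in the middle.
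\end{proof}

\begin{cor}\label{cor:composite}
Let $\fM$ be a $\Sigma$-module in Rees modules such that each $\fM(k)$ is $\Sigma_{k}$-pure. Let $Y$ be a pure Rees module, or a $\Sigma$-module whose components are pure Rees modules. Then $\fM\circ Y$ is pure (in each arity). As a filtration of $\fM_{top}\circ Y_{top}$, it is the usual total filtration defined by images.
\end{cor}

\begin{proof}
By Proposition \ref{prop:key} for the trivial group, tensor products of pure Rees modules are pure. Hence $Y^{\otimes k}$ is pure; for a $\Sigma$-module $Y$, use that $Y^{\otimes k}(m)$ is a finite sum of tensor products of components of $Y$. By Proposition \ref{prop:key} for $\Sigma_{k}$, each $\fM(k)\otimes_{\Sigma_{k}}Y^{\otimes k}$ is pure, and so is their direct sum. Finally, $(\fM\circ Y)_{n}$ is now an admissible subobject of $\fM_{top}\circ Y_{top}$. It is also a quotient of the sum of the objects $\fM(k)_{i}\otimes Y_{j_{1}}\otimes\cdots\otimes Y_{j_{k}}$ with $i+j_{1}+\cdots+j_{k}\le n$. So it is the image of this sum.
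\end{proof}

\begin{rem}
Although we shall not need this, for pure $X$ condition (a) follows from (b). Suppose inductively that $X_{i-1}\otimes_{G}-$ sends equivariant pure monomorphisms to pure monomorphisms. The equivariant morphism $\sum_{g}g\otimes g^{-1}$ from $N$ to the free $G$-object $R[G]\otimes N$ is split in $\cM$. So the composite $X_{i-1}\otimes_{G}N\rightarrow X_{i-1}\otimes N\rightarrow X_{i}\otimes N$ is a pure monomorphism. It factors through the morphism in (a), which is then a pure monomorphism by the obscure axiom \cite[Proposition 2.16]{B}. Condition (b) and Lemma \ref{lem:pure} (2) continue the induction.
\end{rem}

\section{Cooperadic Koszul Duality}\label{sec:duality}

\subsection{Filtered Twisting Morphisms}

\begin{ass}\label{ass:alpha}
From now on, $\fC$ and $\fP$ are $\Sigma$-modules in Rees modules, $\fC_{top}$ is a coaugmented cooperad, $\fP_{top}$ is an operad, and $\alpha:\fC_{top}\rightarrow\fP_{top}$ is a twisting morphism as in \cite[Section 1.4]{K}. We assume that:
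\begin{enumerate}
\item each $\fC(k)$ and each $\fP(k)$ is $\Sigma_{k}$-pure;
\item $\alpha$, the decomposition $\Delta$, the composition $\gamma$, the unit, the counit and the coaugmentation preserve the filtrations, where $I$ has filtration zero;
\item $\alpha$ vanishes on the bottom step $\fC_{0}$ of the filtration.
\end{enumerate}
\end{ass}

Every Koszul morphism of \cite[Section 4.3]{K} satisfies this. Condition (1) is contained in the requirement there that $\fC$ and $\fP$ be \emph{stably coinvariant-purifyingly filtered}. We read that requirement as including the bottom step of the filtration, as the proof in \cite{K} also needs; this is automatic when the bottom step is $I$.

By Corollary \ref{cor:composite}, all the morphisms in (2) are morphisms of $\Sigma$-modules in Rees modules. We write $\Alg_{\fP}$ for the category of $\fP_{top}$-algebras in $\cM$, with the weak equivalences of $\cM$. The operad is \textbf{admissible} if the transferred model structure on $\Alg_{\fP}$ exists.

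\subsection{The Bar-Cobar Adjunction}
We recall the formulas, omitting the subscript $top$. Given $R$-linear morphisms $f,g:V\rightarrow W$ of degrees $0$ and $-1$, let $\fM\circ(f;g):\fM\circ V\rightarrow\fM\circ W$ be induced in arity $k$ by $\sum_{j}f^{\otimes(j-1)}\otimes g\otimes f^{\otimes(k-j)}$. For an algebra $(A,\gamma_{A})$, let $\pi_{A}:\fC\circ A\rightarrow A$ come from the counit of $\fC$. For a coalgebra $(D,\Delta_{D})$, let $\iota_{D}:D\rightarrow\fP\circ D$ come from the unit of $\fP$. Put
$$\tau_{A}=\gamma_{A}\,(\alpha\circ\Id_{A}):\fC\circ A\rightarrow A,\qquad\sigma_{D}=(\alpha\circ\Id_{D})\,\Delta_{D}:D\rightarrow\fP\circ D.$$
The bar and cobar constructions are a cofree coalgebra and a free algebra with twisted differentials:
\begin{equation}\label{eq:barcobar}
\begin{aligned}
B_{\alpha}A&=\bigl(\fC\circ A,\;d_{\fC\circ A}+(\fC\circ(\pi_{A};\tau_{A}))\,(\Delta\circ\Id_{A})\bigr),\\
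\Omega_{\alpha}D&=\bigl(\fP\circ D,\;d_{\fP\circ D}-(\gamma\circ\Id_{D})\,(\fP\circ(\iota_{D};\sigma_{D}))\bigr).
\end{aligned}
\end{equation}
The counit of the adjunction is $\epsilon_{A}=\gamma_{A}\,(\Id_{\fP}\circ\pi_{A})$. The Koszul complex $\fP\circ_{\alpha}\fC$ is the second formula applied to the $\Sigma$-module $D=\fC$. So, for a cofree coalgebra with untwisted differential,
\begin{equation}\label{eq:cofree}
\Omega_{\alpha}(\fC\circ V)=(\fP\circ_{\alpha}\fC)\circ V.
\end{equation}

These formulas involve only tensor products, colimits and structure morphisms. They therefore make sense for Rees modules, and they commute with $(-)_{top}$ and $\gr$. In particular $\fP\circ_{\alpha}\fC$ is defined over $R[t]$, and by Corollary \ref{cor:composite} its reduction $\gr(\fP\circ_{\alpha}\fC)$ is the usual associated graded.

For $A\in\Alg_{\fP}$, put $\uA=A\langle0\rangle$. A morphism $X\rightarrow\uA$ is the same as a morphism $X_{top}\rightarrow A$, so $\gamma_{A}$ lifts to $\fP\circ\uA\rightarrow\uA$. Thus \eqref{eq:barcobar} defines twisted differentials on $\fC\circ\uA$ and on $\fP\circ\fC\circ\uA$. These Rees modules are pure by Corollary \ref{cor:composite}. The twisted differentials square to zero, since they do so on colimits, and twisting does not affect purity by Lemma \ref{lem:pure} (3). We obtain \emph{pure} Rees modules $B_{\alpha}\uA$ and $\Omega_{\alpha}B_{\alpha}\uA$, with colimits $B_{\alpha}A$ and $\Omega_{\alpha}B_{\alpha}A$.

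\begin{defn}
A \textbf{filtered coalgebra} is a pure Rees module $D$ with a coassociative, counital coaction $D\rightarrow\fC\circ D$. These form a category $\coAlg_{\fC}$. We put
$$\Omega_{\alpha}^{filt}D=\Omega_{\alpha}(D_{top}),\qquad B_{\alpha}^{filt}A=B_{\alpha}\uA.$$
\end{defn}

By Corollary \ref{cor:composite} and \eqref{eq:free}, these are the category and the functors of \cite[Sections 4.1--4.2]{K}.

\begin{lem}\label{lem:filtadj}
The functor $\Omega^{filt}_{\alpha}$ is left adjoint to $B^{filt}_{\alpha}$, with counit $\epsilon$.
\end{lem}

\begin{proof}
It suffices to show that $(-)_{top}:\Hom(D,B_{\alpha}\uA)\rightarrow\Hom(D_{top},B_{\alpha}A)$ is a bijection on coalgebra morphisms. It is injective because $B_{\alpha}\uA$ is pure. By cofreeness, a morphism $f$ on the right equals $(\Id_{\fC}\circ g)\,\Delta_{D}$, where $g=\pi_{A}f$. Since $g$ lifts to $D\rightarrow\uA$, the same formula lifts $f$. The lift respects differentials and coactions, as this may be checked on colimits.
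\end{proof}

\subsection{An Equivalence of $(\infty,1)$-Categories}

\begin{defn}
An algebra $A$ satisfies the \textbf{Koszul condition} if the morphism
\begin{equation}\label{eq:koszul}
A\cong I\circ A\longrightarrow\gr(\fP\circ_{\alpha}\fC)\circ A
\end{equation}
is a weak equivalence.
\end{defn}

\begin{prop}\label{prop:counit}
If $A$ satisfies the Koszul condition, then $\epsilon_{A}:\Omega_{\alpha}B_{\alpha}A\rightarrow A$ is a weak equivalence.
\end{prop}

\begin{proof}
The unit of $\fP$ and the coaugmentation of $\fC$ give a morphism of pure Rees modules
$$s:\uA\cong I\circ I\circ\uA\longrightarrow\Omega_{\alpha}B_{\alpha}\uA.$$
It is a chain map: $\alpha$ vanishes on $I\subset\fC_{0}$, so both twisting terms in \eqref{eq:barcobar} vanish on $I\circ I\circ\uA$. We have $\epsilon_{A}\,s_{top}=\Id_{A}$. By Lemma \ref{lem:nakayama}, it therefore suffices to show that $\gr s$ is a weak equivalence.

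The morphism $\gr\tau_{\uA}$ is zero. In positive weights this is because $\gr\uA=A$ is concentrated in weight $0$, and in weight $0$ it is because $\alpha$ vanishes on $\fC_{0}$. So $\gr B_{\alpha}\uA$ is the cofree coalgebra $\gr\fC\circ A$ with its untwisted differential. By \eqref{eq:cofree},
$$\gr\Omega_{\alpha}B_{\alpha}\uA=\Omega_{\gr\alpha}(\gr\fC\circ A)=\gr(\fP\circ_{\alpha}\fC)\circ A.$$
Under this identification $\gr s$ is the weak equivalence \eqref{eq:koszul}.
\end{proof}

\begin{defn}
A \textbf{Koszul pair} consists of full subcategories $\cI\subset\coAlg_{\fC_{top}}$ and $\cJ\subset\Alg_{\fP}$ such that:
\begin{enumerate}
\item $\Omega_{\alpha}(\cI)\subset\cJ$ and $B_{\alpha}(\cJ)\subset\cI$;
\item $\cJ$ contains the cofibrant algebras;
\item every object of $\cJ$ satisfies the Koszul condition.
\end{enumerate}
A morphism of $\cI$ is a weak equivalence if its image under $\Omega_{\alpha}$ is one. A \textbf{filtered Koszul pair} is defined in the same way, using $\coAlg_{\fC}$, $\Omega^{filt}_{\alpha}$ and $B^{filt}_{\alpha}$.
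\end{defn}

These conditions are among those defining a (filtered) Koszul $\alpha$-ideal in \cite[Definitions 4.13 and 4.36]{K}, and the operad of a Koszul morphism is admissible by definition. So the next result contains both parts of Kelly's theorem.

\begin{thm}[Koszul Duality]\label{thm:main}
Let $\cM$ be a Koszul category, and let $\alpha$ satisfy Assumption \ref{ass:alpha}, with $\fP_{top}$ admissible.
\begin{enumerate}
\item For a Koszul pair $(\cI,\cJ)$, the adjunction $\adj{\Omega_{\alpha}}{\cI}{\cJ}{B_{\alpha}}$ is a relative equivalence. It induces an adjoint equivalence of $(\infty,1)$-categories
$$\adj{\Omega_{\alpha}}{\LH(\cI)}{\mathbf{Alg}_{\fP}}{\mathbf{B}_{\alpha}}.$$
\item For a filtered Koszul pair $(\cI,\cJ)$, the same holds for $\adj{\Omega^{filt}_{\alpha}}{\cI}{\cJ}{B^{filt}_{\alpha}}$.
\end{enumerate}
\end{thm}

\begin{proof}
In either case write $\adj{\Omega}{\cI}{\cJ}{B}$ for the adjunction, and $\eta$ for its unit. Its counit is $\epsilon$, by Lemma \ref{lem:filtadj} in the filtered case. The components of $\epsilon$ are weak equivalences by Proposition \ref{prop:counit}, and $\Omega$ preserves and reflects weak equivalences by definition. For $f:A\rightarrow A'$ in $\cJ$ and $D\in\cI$ we have
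$$\epsilon_{A'}\,\Omega B(f)=f\,\epsilon_{A},\qquad\epsilon_{\Omega D}\,\Omega(\eta_{D})=\Id_{\Omega D}.$$
By $2$-out-of-$3$, the first identity shows that $B$ preserves weak equivalences, and the second shows that $\eta_{D}$ is a weak equivalence. So the adjunction is a relative equivalence. By (F2) it induces an adjoint equivalence between $\LH(\cI)$ and $\LH(\cJ)$.

Since $\cM$ is combinatorial, so is the transferred model structure on $\Alg_{\fP}$. It therefore has a cofibrant replacement functor $Q$, with a natural weak equivalence $Q\rightarrow\Id$. The functor $Q$ preserves weak equivalences and takes values in $\cJ$. By (F2) it induces an inverse to $\LH(\cJ)\rightarrow\mathbf{Alg}_{\fP}$. This gives the asserted equivalence, with right adjoint induced by $BQ$.
\end{proof}

\subsection{Pure Koszul Duality}
For the pure Koszul morphisms of \cite{K}, every algebra satisfies the Koszul condition. We may then take $\cI$ and $\cJ$ to be the whole categories.

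\begin{cor}
In the setting of Theorem \ref{thm:main}, suppose that every algebra satisfies the Koszul condition. Then the cobar constructions induce equivalences
$$\LH(\coAlg_{\fC_{top}})\simeq\mathbf{Alg}_{\fP}\simeq\LH(\coAlg_{\fC}).$$
\end{cor}

For example, for a weight graded Koszul morphism over a field of characteristic zero, $I\rightarrow\fP\circ_{\alpha}\fC$ is a chain homotopy equivalence of $\Sigma$-modules. So \eqref{eq:koszul} is a chain homotopy equivalence for every $A$. In this case the corollary recovers the equivalence of homotopy theories in \cite{V}, though not the model structure on coalgebras constructed there.

\end{document}
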